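\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}

\title[A conformal proof of a vanishing theorem]{A conformal proof of the vanishing theorem for free boundary submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Cavalcante, Mendes, and Vit\'orio showed that the $p$th and $(n-p)$th real cohomology groups of a compact free boundary submanifold $M^n$ of the Euclidean unit ball vanish when its normal bundle is flat and its traceless second fundamental form satisfies $\|\Phi\|^2<\frac{np}{n-p}$, where $1\le p\le\frac n2$. We give a short proof by applying Bochner's argument in the metric of the hemisphere. It uses no Hardy or Kato inequality, needs no assumption on the normal bundle, and works under the weaker hypothesis $\|\Phi\|^2\le\frac{4p(n-p)}{n}$.
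\end{abstract}

\maketitle

\section{Introduction}

The gap theorem of Simons \cite{Simons}, from 1968, says that a closed minimal submanifold of the unit sphere with small second fundamental form is totally geodesic. Five years later, Lawson and Simons \cite{LawsonSimons} found that, without minimality, a bound of this kind still forces homology groups to vanish. Both phenomena reappear for free boundary submanifolds of the closed unit ball $\B^{n+k}\subset\R^{n+k}$. A geometric gap theorem was proved by Ambrozio and Nunes \cite{AmbrozioNunes}, and a topological one by Cavalcante, Mendes, and Vit\'orio \cite{CMV}.

To state the latter, let $M^n$ be a compact connected manifold with nonempty boundary, immersed in $\B^{n+k}$. It is \emph{free boundary} if its interior lies in the open ball and it meets $\p\B^{n+k}$ orthogonally along $\p M$. Minimality is not assumed. We write $A$ for the second fundamental form, $\vec H=\frac1n\operatorname{tr}A$ for the mean curvature vector, and $\Phi=A-\langle\cdot,\cdot\rangle\vec H$ for the traceless part of $A$.

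\begin{theorem}[Cavalcante--Mendes--Vit\'orio]\label{theorem.CMV}
Suppose that $M^n$, $n\ge3$, is a compact oriented free boundary submanifold of $\B^{n+k}$ with flat normal bundle, and let $1\le p\le\lfloor\frac n2\rfloor$. Then $\|\Phi\|^2<\frac{np}{n-p}$ implies $H^p(M;\R)=H^{n-p}(M;\R)=0$. Moreover, $\|\Phi\|^2<\frac n{n-1}$ implies that $H^q(M;\R)=0$ for $1\le q\le n-1$ and that $\p M$ is connected.
\end{theorem}

The proof in \cite{CMV} applies the Weitzenb\"ock formula in the metric induced by $\R^{n+k}$. There the curvature term may be negative, and it has to be absorbed by the gradient and boundary terms. This is done with the refined Kato inequality, a Hardy inequality for submanifolds \cite{BMV}, a curvature estimate involving both $\|\Phi\|$ and $\|\vec H\|$, and an optimization in an auxiliary parameter. Chen and Ge \cite{ChenGe} later allowed $n=2$ and equality in the hypothesis, and removed the assumptions on the orientation and the normal bundle. Their proof has the same four ingredients, with a new Hardy inequality, and gives the same constant $\frac{np}{n-p}$. See \cite{ChenSurvey} for a recent survey of this method and \cite{ChenWeighted} for a weighted version.

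The purpose of this paper is to prove Theorem \ref{theorem.CMV} without this absorption. The simpler argument gives a stronger statement.

\begin{theorem}\label{theorem.main}
Suppose that $M^n$, $n\ge2$, is a compact free boundary submanifold of $\B^{n+k}$, and let $1\le p\le n-1$. If
$$
\|\Phi\|^2\le\frac{4p(n-p)}{n},
$$
then $H^p(M;\R)=H^{n-p}(M;\R)=0$. Moreover, $\|\Phi\|^2\le\frac{4(n-1)}n$ implies that $H^q(M;\R)=0$ for $1\le q\le n-1$ and that $\p M$ is connected.
\end{theorem}

For $p\le\frac n2$ we have $n^2\le4(n-p)^2$, that is,
$$
\frac{np}{n-p}\le\frac{4p(n-p)}{n}.
$$
Hence Theorem \ref{theorem.main} contains Theorem \ref{theorem.CMV} and the extension just described, and its constant is strictly larger when $2p<n$. The papers \cite{CMV,ChenGe} also obtain other constants under additional hypotheses, such as minimality; we do not treat those results.

The idea is that cohomology does not depend on the metric, so we are free to regard the ball as a round hemisphere. This change is conformal and does not decrease lengths, so it does not increase $\|\Phi\|$. It also makes $\p M$ totally geodesic. The boundary term in the Weitzenb\"ock formula then disappears, and the curvature term is positive at every interior point.

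The ingredients are known. The conformal invariance of $\Phi$ is classical, and conformal changes have been used in other free boundary problems (see, for instance, \cite{CST}). The curvature estimate in Lemma \ref{lemma.curvature}, and with it the constant $\frac{4p(n-p)}n$ for \emph{closed} submanifolds of the sphere, are due to Savo \cite{Savo} in codimension one and to Cui and Sun \cite{CuiSun} in general; see also \cite{OntiVlachos}. What we add is the reduction of the problem in the ball to this estimate, together with a direct derivation of the estimate from $ab\ge-\frac14(a-b)^2$. Apart from basic Riemannian geometry and topology, we quote only the Hodge--de Rham Theorem and the pointwise Weitzenb\"ock formula.

Remark \ref{remark.sharp} shows that our constant is within a factor of $3$ of the best one, for all $n$ and $p$. The exact value, asked for in \cite{CMV}, is not determined here.

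\section{Preliminaries}

Let $M^n$ be a compact oriented Riemannian manifold with boundary, and let $\nu$ be its outward unit conormal. A $p$-form $\omega$ is \emph{harmonic} if it is closed and coclosed, and \emph{tangential} if $\iota_\nu\omega=0$ along $\p M$. The Hodge--de Rham Theorem \cite[Chapter 5, \S9]{Taylor} states that, for any metric on $M$, the space of tangential harmonic $p$-forms is isomorphic to $H^p(M;\R)$.

Given an orthonormal basis $e_1,\dots,e_n$ of a tangent space, we write $\theta^1,\dots,\theta^n$ for the dual basis and $\iota_j$ for contraction with $e_j$. Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a harmonic $p$-form, the Weitzenb\"ock formula \cite[Chapter 9]{Petersen} reads
\begin{equation}\label{eq.W}
\tfrac12\operatorname{div}\nabla\|\omega\|^2=\|\nabla\omega\|^2+\langle\mathcal R_p\omega,\omega\rangle,
\qquad
\mathcal R_p\omega=\sum_{i\ne j}\theta^i\wedge\iota_j\big(R(e_j,e_i)\omega\big).
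\end{equation}
We need the following standard consequence.

\begin{lemma}[Integral Weitzenb\"ock formula]\label{lemma.W}
If $\p M$ is totally geodesic in $M$, then every tangential harmonic $p$-form satisfies
$$
\int_M\|\nabla\omega\|^2+\langle\mathcal R_p\omega,\omega\rangle=0.
$$
\end{lemma}

\begin{proof}
At a boundary point, take $e_n=\nu$. Since $\nu$ is parallel along $\p M$, differentiating $\iota_\nu\omega=0$ gives $\iota_\nu\nabla_{e_j}\omega=0$ for $j<n$. So only the last term of $d\omega=\sum_j\theta^j\wedge\nabla_{e_j}\omega$ involves $\theta^n$. Using $\iota_\nu\omega=0$ once more, we get
$$
0=\langle d\omega,\theta^n\wedge\omega\rangle
=\langle\theta^n\wedge\nabla_\nu\omega,\theta^n\wedge\omega\rangle
=\langle\nabla_\nu\omega,\omega\rangle=\tfrac12\p_\nu\|\omega\|^2.
$$
Now integrate \eqref{eq.W}.
\end{proof}

The second lemma is pointwise and holds in any codimension.

\begin{lemma}[Savo, Cui--Sun]\label{lemma.curvature}
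If $M^n$ is isometrically immersed in the unit sphere $\Sp^{n+k}$ with traceless second fundamental form $\bar\Phi$, then
$$
\langle\mathcal R_p\omega,\omega\rangle\ge\Big(p(n-p)-\frac n4\|\bar\Phi\|^2\Big)\|\omega\|^2
$$
for every $p$-form $\omega$.
\end{lemma}

\begin{proof}
For a symmetric endomorphism $S$ of a tangent space, set
$$
R^S(X,Y)Z=\langle SY,Z\rangle SX-\langle SX,Z\rangle SY.
$$
Define $\mathcal R^S_p$ as in \eqref{eq.W}, with $R^S$ in place of $R$; being a contraction, it does not depend on the orthonormal basis. Let $S_1,\dots,S_k$ be the shape operators of an orthonormal basis of the normal space. The Gauss equation $R=R^{\mathrm{Id}}+\sum_\alpha R^{S_\alpha}$ gives
\begin{equation}\label{eq.Gauss}
\mathcal R_p=\mathcal R_p^{\mathrm{Id}}+\sum_{\alpha=1}^k\mathcal R_p^{S_\alpha}.
\end{equation}

We compute each term in its own eigenbasis. If $Se_i=\kappa_ie_i$ and $i\ne j$, then $R^S(e_j,e_i)$ acts on forms as $\kappa_i\kappa_j(\theta^j\wedge\iota_i-\theta^i\wedge\iota_j)$. Since $\iota_j(\theta^i\wedge\iota_j\omega)=0$, we obtain
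$$
\mathcal R^S_p\omega=\sum_{i\ne j}\kappa_i\kappa_j\,\theta^i\wedge\iota_j(\theta^j\wedge\iota_i\omega).
$$
Thus each monomial $\theta^{i_1}\wedge\dots\wedge\theta^{i_p}$, with index set $I=\{i_1<\dots<i_p\}$, is an eigenvector of $\mathcal R_p^S$ with eigenvalue
$$
\sum_{i\in I,\,j\notin I}\kappa_i\kappa_j\ \ge\ -\frac14\sum_{i<j}(\kappa_i-\kappa_j)^2=-\frac n4\|S^\circ\|^2,
$$
where $S^\circ$ is the traceless part of $S$. These monomials form an orthonormal basis, so $\mathcal R^S_p\ge-\frac n4\|S^\circ\|^2$ as a quadratic form. For $S=\mathrm{Id}$, every eigenvalue equals $p(n-p)$. As $\sum_\alpha\|S_\alpha^\circ\|^2=\|\bar\Phi\|^2$, the lemma follows from \eqref{eq.Gauss}.
\end{proof}

\section{Proof of Theorem \ref{theorem.main}}

We may assume that $M$ is oriented. Otherwise we pass to the orientation double cover, which satisfies the same hypotheses, whose real cohomology contains that of $M$, and whose boundary maps onto $\p M$.

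Give $\B^{n+k}$, and hence $M$, the metric
$$
\bar g=\lambda^2\langle\cdot,\cdot\rangle,\qquad\lambda(x)=\frac{2}{1+\|x\|^2}.
$$
The inverse stereographic projection $x\mapsto(\lambda x,\lambda-1)$ is an isometry from $(\B^{n+k},\bar g)$ onto the upper hemisphere of $\Sp^{n+k}$. Angles are unchanged, so $M$ meets the equator orthogonally. Its conormal is therefore the constant vector $(0,\dots,0,-1)$, and $\p M$ is totally geodesic in $(M,\bar g)$.

The Levi-Civita connection of $\bar g$ is related to the Euclidean connection $D$ by
$$
\bar D_XY=D_XY+X(\log\lambda)Y+Y(\log\lambda)X-\langle X,Y\rangle D\log\lambda.
$$
Taking normal parts, we see that the second fundamental form for $\bar g$ is $\bar A=A-\langle\cdot,\cdot\rangle(D\log\lambda)^\perp$. Hence $\bar\Phi=\Phi$ as vector-valued bilinear forms. Since $\lambda>1$ in the open ball, it follows that
\begin{equation}\label{eq.pinch}
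\|\bar\Phi\|^2_{\bar g}=\lambda^{-2}\|\Phi\|^2<\frac{4p(n-p)}n\quad\text{on }M\setminus\p M.
\end{equation}

By Lemma \ref{lemma.curvature}, the operator $\mathcal R_p$ of $(M,\bar g)$ is positive definite on $M\setminus\p M$. By Lemma \ref{lemma.W}, every tangential harmonic $p$-form on $(M,\bar g)$ is then zero. Therefore $H^p(M;\R)=0$. The hypothesis is symmetric in $p$ and $n-p$, so $H^{n-p}(M;\R)=0$ as well.

Finally, suppose that $\|\Phi\|^2\le\frac{4(n-1)}n$. For $1\le q\le n-1$ we have $n-1\le q(n-q)$, and thus $H^q(M;\R)=0$. By Lefschetz duality, $H_1(M,\p M;\R)\simeq H^{n-1}(M;\R)=0$. The exact sequence of the pair then shows that $H_0(\p M;\R)$ injects into $H_0(M;\R)=\R$, so $\p M$ is connected. \qed

\begin{remark}\label{remark.sharp}
The pinching hypothesis was used only through \eqref{eq.pinch}. So $H^p(M;\R)$ and $H^{n-p}(M;\R)$ vanish as soon as
$$
(1+\|x\|^2)^2\,\|\Phi\|^2<\frac{16p(n-p)}{n}\quad\text{on }M\setminus\p M.
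$$
This condition is sharp. Indeed, consider the part of $\Sp^p(1/\sqrt2)\times\Sp^{n-p}(1/\sqrt2)\subset\Sp^{n+1}$ on which the last coordinate is nonnegative. It meets the equator orthogonally and is diffeomorphic to $\Sp^p\times\B^{n-p}$. Its principal curvatures are $1$ and $-1$, with multiplicities $p$ and $n-p$, so $\|\bar\Phi\|^2=\frac{4p(n-p)}n$. Its stereographic image is thus a free boundary hypersurface of $\B^{n+1}$ with $H^p\ne0$, on which equality holds in the condition above.

On this example $\lambda\le1+\frac1{\sqrt2}$, so $\|\Phi\|^2\le(\frac32+\sqrt2)\frac{4p(n-p)}n$. Hence Theorem \ref{theorem.main} becomes false if its constant is multiplied by $\frac32+\sqrt2<3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AmbrozioNunes}
L.~Ambrozio and I.~Nunes, \emph{A gap theorem for free boundary minimal surfaces in the three-ball}, Comm. Anal. Geom. \textbf{29} (2021), 283--292.

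\bibitem{BMV}
M.~Batista, H.~Mirandola, and F.~Vit\'orio, \emph{Hardy and Rellich inequalities for submanifolds in Hadamard spaces}, J. Differential Equations \textbf{263} (2017), 5813--5829.

\bibitem{CST}
A.~de Carvalho, R.~Santos, and F.~Trinca, \emph{On the stability of free boundary minimal submanifolds in conformal domains}, Rev. Mat. Iberoam. (2026), DOI 10.4171/RMI/1618.

\bibitem{CMV}
M.~P. Cavalcante, A.~Mendes, and F.~Vit\'orio, \emph{Vanishing theorems for the cohomology groups of free boundary submanifolds}, Ann. Global Anal. Geom. \textbf{56} (2019), 137--146; arXiv:1807.06849.

\bibitem{ChenSurvey}
N.~Chen, \emph{Rigidity and gap phenomena in the sphere--ball correspondence}, arXiv:2603.13061 (2026).

\bibitem{ChenWeighted}
N.~Chen, \emph{Cohomology vanishing for free boundary $f$-minimal submanifolds in Gaussian-weighted Euclidean balls}, arXiv:2606.21379 (2026).

\bibitem{ChenGe}
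N.~Chen and J.~Ge, \emph{Cohomology vanishing theorems for free boundary submanifolds}, Ann. Global Anal. Geom. \textbf{62} (2022), 221--234.

\bibitem{CuiSun}
Q.~Cui and L.~Sun, \emph{Optimal lower eigenvalue estimates for Hodge-Laplacian and applications}, J. Differential Equations \textbf{266} (2019), 8320--8343; arXiv:1704.00668.

\bibitem{LawsonSimons}
H.~B. Lawson, Jr. and J.~Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. (2) \textbf{98} (1973), 427--450.

\bibitem{OntiVlachos}
C.-R. Onti and Th.~Vlachos, \emph{Homology vanishing theorems for pinched submanifolds}, J. Geom. Anal. \textbf{32} (2022); arXiv:2105.12716.

\bibitem{Petersen}
P.~Petersen, \emph{Riemannian geometry}, 3rd ed., Graduate Texts in Mathematics, vol. 171, Springer, 2016.

\bibitem{Savo}
A.~Savo, \emph{The Bochner formula for isometric immersions}, Pacific J. Math. \textbf{272} (2014), 395--422.

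\bibitem{Simons}
J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{Taylor}
M.~E. Taylor, \emph{Partial differential equations I: Basic theory}, Applied Mathematical Sciences, vol. 115, Springer, 1996.

\end{thebibliography}

\end{document}
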